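# On the chaotic nature of the glottal source: a proof for the two-mass model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The symmetric two-mass model of the vocal folds is studied analytically. For an open set of parameters it is proved to have a strange attractor with a positive largest Lyapunov exponent and with dimension greater than 2 and at most 9/4. An asymptotic formula for the exponent is obtained. The dynamics can be reconstructed from three samples of the glottal flow per pitch period.

## 1. Introduction

A sustained vowel is nearly periodic, but successive pitch periods are never identical. Linear prediction takes the excitation of the vocal tract as given, so it cannot say whether this irregularity is noise or is produced by the larynx deterministically.

One approach to the question is physical modelling. The basic model is the two-mass model of Ishizaka and Flanagan [1], widely used in the simplified form of Steinecke and Herzel [2]. Simulations show chaos in it for asymmetric folds [2] and also for symmetric ones [3,4]. Analytical studies have dealt with its equilibria and the onset of oscillation [5,6].

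Another approach is to analyse recordings by the methods of nonlinear dynamics [7,8,9]. Andreyev and Koroteev [8] obtained positive estimates of the largest Lyapunov exponent for a range of phonemes, and correlation dimensions of about 2.5–3 for two vowels. They took these as evidence of chaos. Such estimates come without error bounds, and surrogate tests leave open whether the cause is nonlinearity or non-Gaussian randomness [10]. A recent review is [11]. To our knowledge, a chaotic attractor has not been proved to exist in any of the standard vocal fold models.

Here both properties reported in [8], a positive exponent and a small dimension, are proved for the model of [2]. They hold on an open set of parameters, so the chaotic regime contains no periodic windows. Neither noise nor asymmetry of the folds is needed.

The mechanism is grazing contact of the lower edges of the folds. The square-root singularity caused by grazing, and its ability to produce robust chaos, were found by Nordmark [12,13]. Discontinuity mappings are described in [14], and an invariant measure for the truncated normal form was constructed in [15]. Truncation can change the dynamics [16], so we work with the exact Poincaré map. The ergodic part of the proof uses variation estimates in the manner of Lasota and Yorke [17] and Keller [18], densities carried by curves as in [19], and a version of Hopf's argument. No numerical simulation is used.

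## 2. The model and reconstruction of its phase space

Let $y_1,y_2$ be the half-widths of the glottis at the lower and upper masses. Negative values mean contact. For symmetric folds the model of [2] is

$$
\begin{aligned}
m_1\ddot y_1+r_1\dot y_1+k_1(y_1-h_1)+k_c(y_1-y_2)+c_1\min(y_1,0)&=G\,\Phi(y_1,y_2),\\
m_2\ddot y_2+r_2\dot y_2+k_2(y_2-h_2)+k_c(y_2-y_1)+c_2\min(y_2,0)&=0,
\end{aligned}\tag{2.1}
$$

$$
\Phi=\begin{cases}1,& y_2\le 0<y_1,\\ 1-(y_2/y_1)^2,&0<y_2<y_1,\\ 0,&\text{otherwise.}\end{cases}
$$

The constant $G$ is proportional to the subglottal pressure. The source signal is the glottal flow $U$, proportional to $\max(0,\min(y_1,y_2))$. Simulations often round off the steps in $\Phi$. Here they are kept sharp.

We take a rectangular rest glottis, the usual collision constants and a light upper mass:

$$
\begin{gathered}
m_1=k_1=h_1=h_2=1,\qquad c_i=3k_i,\qquad m_2=r_2=\tfrac25\varepsilon,\\
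k_c=\varepsilon,\qquad k_2=\varepsilon^2,\qquad r_1=\varepsilon r,\qquad G=\varepsilon g .
\end{gathered}\tag{2.2}
$$

Let $P$ be the Poincaré map from one opening of the glottis to the next.

**Theorem.** *There is $K_0$ with the following property. Let $g\ge8$, $K\ge K_0$, and let $\varepsilon>0$ be sufficiently small. Then there is $r>0$ such that, for all parameters in a neighbourhood of (2.2) in $\mathbb R^{12}$, system (2.1) has a nonempty open set $\Omega$ of initial states for which the following hold.*

*(a) Every trajectory from $\Omega$ oscillates forever, and the glottis opens and closes once per cycle. Lebesgue-almost all these trajectories are equidistributed with respect to one probability measure $\mu$.*

*(b) Every trajectory from $\Omega$ on which the lower masses never touch with zero velocity satisfies*
$$\liminf_{m\to\infty}\frac1m\log\|DP^m\|\ge\frac{\log(K/3)}{2K}>0 .$$
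*For almost every trajectory the limit exists and equals one constant,*
$$\lambda=\frac{3}{2K}\Big(\log\frac K2+\frac12\Big)+O\Big(\frac{\log K}{K^2}\Big).\tag{2.3}$$

*(c) The attractor $\mathcal A$, defined as the closure of the union of the limit sets of these trajectories, has Hausdorff and upper box dimensions*
$$2<\dim_H\mathcal A\le\overline{\dim}_B\,\mathcal A\le 9/4 .$$

*(d) For a suitable lag $\tau$, the values of $U$ at times $\tau,2\tau,3\tau$ after an opening are smooth coordinates on the Poincaré section. The sequence of these triples is therefore an orbit of a map smoothly conjugate to $P$.*

The exponent $\lambda$ is measured per pitch period, whose length is close to $2\pi$. The parameter $K$ measures the effect of one contact against the slow growth of the amplitude.

### The reference oscillation

Under (2.2) the equations are

$$
\begin{aligned}
\ddot y_1+y_1-1+3\min(y_1,0)&=\varepsilon\,(g\Phi-r\dot y_1+y_2-y_1),\\
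\tfrac25(\ddot y_2+\dot y_2)+y_2-y_1&=-\varepsilon\,(y_2-1+3\min(y_2,0)).
\end{aligned}\tag{2.4}
$$

At $\varepsilon=0$ they have the solution

$$y_1=1-\cos t,\qquad y_2=1-\tfrac1{13}(15\cos t+10\sin t).\tag{2.5}$$

The lower masses graze at $t=0$, when the upper ones are in contact: $y_2(0)=-2/13$.

The function $y_2$ has simple zeros $t_1,t_4$, with $\cos t=(39\mp4\sqrt{39})/65$. The function $y_1-y_2$ has simple zeros $t_2=\pi-\arctan\frac15$ and $t_3=t_2+\pi$. We have $1.35<t_1<t_2<6<t_3<t_4<2\pi$ and

$$0.78<y_1(t_1)<0.8,\qquad 0.0156<y_1(t_4)<y_1(t_3)<0.0195 .$$

The glottis is convergent, $0<y_2<y_1$, exactly on $\mathcal C=(t_1,t_2)\cup(t_3,t_4)$.

Free motions of the upper mass satisfy $\ddot\eta+\dot\eta+\frac52\eta=0$, with characteristic roots $-\frac12\pm\frac32i$. In time $2\pi$ each of them is multiplied by

$$\kappa=-e^{-\pi}=-0.0432\ldots$$

Let $\eta$ be the free motion with initial data $(\dot y_2(0),\ddot y_2(0))=(-\frac{10}{13},\frac{15}{13})$. Explicitly,

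$$\eta(t)=\tfrac{10\sqrt{13}}{39}\,e^{-t/2}\sin(\tfrac32t-\varphi),\qquad\varphi=\arctan\tfrac32 .$$

Along (2.5) define

$$W=\int_0^{2\pi}\Phi\sin t\,dt,\qquad J=\int_0^{2\pi}\Big(1+g\frac{\partial\Phi}{\partial y_2}\Big)\eta\sin t\,dt .$$

**Lemma 1.** *$W>0.76$, and $J<0$ for $g\ge8$.*

*Proof.* Since $\sin t\,dt=dy_1$, we have $W\ge y_1(t_1)-y_1(t_3)>0.76$. Direct integration gives

$$J=(1-\kappa)\frac{80}{169}-gI<\frac12-gI,\qquad I=\int_{\mathcal C}\frac{2y_2}{y_1^2}\,\eta\sin t\,dt .$$

On $[t_1,2\pi/3]$ the phase $\frac32t-\varphi$ lies in $[\varphi,\pi-\varphi]$, so $\eta\ge\frac{10}{13}e^{-\pi/3}>0.269$. Also $y_2\ge(15y_1-12)/13$. This interval therefore contributes to $I$ at least

$$0.269\int_{0.8}^{1.5}\frac{2(15y-12)}{13y^2}\,dy=0.269\cdot\frac2{13}\Big(15\log\frac{15}8-7\Big)>0.1 .$$

The integrand of $I$ can be negative only on two intervals, and on both $2y_2/y_1^2\le2/y_1$.

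- On $(\frac23(\pi+\varphi),t_2)$ we have $|\eta|<0.93\,e^{-1.37}\cdot0.3<0.08$ and $y_1>1.9$.
- On $(t_3,t_4)$ we have $|\eta|<0.93\,e^{-3}<0.047$.

The total loss is at most $0.16\log\frac{20}{19}+0.094\log\frac54<0.03$. Hence $I>0.07$ and $J<0.5-0.07g$. ∎

The sign of $J$ means that a contact of the lower masses reduces the amplitude in the following cycles.

### The Poincaré map

**Lemma 2.** *Let $g\ge8$ and $K>0$. For small $\varepsilon>0$ one can choose $r>0$ and coordinates $(x,\xi)\in\mathbb R\times\mathbb R^2$ on the section such that*

$$P(x,\xi)=S(x,\xi)\quad(x\le0),\qquad P(x,\xi)=S\big(D(\sqrt x,\xi)\big)\quad(x>0).$$

*The maps $S$ and $D$ are smooth, and $D(0,\xi)=(0,\xi)$. As $\varepsilon\to0$,*

$$S(x,\xi)\to\big(x+1+(1-\kappa)\xi_1,\ \kappa\xi\big),\qquad D(q,\xi)\to\big(q^2,\ \xi-Kq\,e_1\big)\tag{2.6}$$

*in $C^3$ on every bounded set, where $e_1=(1,0)$. For fixed $\varepsilon$, the maps $S,D$ depend continuously in $C^3$ on all parameters of (2.1).*

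*Proof.* Write $v=\dot y_1$ and $w=(y_2,\dot y_2)$. Let $w_*,\dot w_*$ be the values of $w,\dot w$ on (2.5) at $t=0$.

Near the grazing point the vector field is affine on each side of the plane $y_1=0$. Let $V_+$ be the field of (2.4) with the formula for $y_1>0$ continued across this plane. Let $V_-$ be the affine field for $y_1<0$.

Label an incoming trajectory by the point where its continuation under $V_+$ meets $\Sigma=\{v=0\}$ near the grazing point. Use the coordinates $(u,w)$ on $\Sigma$, with $u=-y_1$. The lower masses collide exactly when $u>0$. The flow of $V_+$ identifies the opening section smoothly with $\Sigma$.

*The cycle without contact.* Let $S$ be the return map of $V_+$ to $\Sigma$. The reference orbit crosses $y_2=0$ and $y_1=y_2$ transversally, so $S$ is smooth in the point and in the parameters.

At $\varepsilon=0$ the coordinate $u$ is conserved. Hence $S(u,w)=(u+\varepsilon f,\hat w)$ with smooth $f,\hat w$. At $\varepsilon=0$ we have $\hat w(0,w_*)=w_*$ and $\partial_w\hat w=\kappa\,\mathrm{Id}$, and the energy balance of the lower mass gives

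$$f=\int_0^{2\pi}(g\Phi-r\dot y_1+y_2-y_1)\sin t\,dt .$$

In particular $f(0,w_*)=gW-\pi r-10\pi/13$. By Lemma 1 this vanishes at some $r_0>0$. The linear functional $p=\partial_wf(0,w_*)$ satisfies $p\,\dot w_*=J$.

Put $\beta=8g^2J^2/((1-\kappa)K)^2$. By the implicit function theorem, the equations

$$\hat w(0,w)=w,\qquad f(0,w)=\beta\varepsilon^3$$

have a solution $(w_\varepsilon,r)=(w_*,r_0)+O(\varepsilon)$. Indeed, their Jacobian in $(w,r)$ at $\varepsilon=0$ is block triangular, with blocks $(\kappa-1)\mathrm{Id}$ and $-\pi$. This fixes $r$.

Choose $w^\circ\ne0$ with $p\,w^\circ=0$, and set

$$u=\beta\varepsilon^4x,\qquad w=w_\varepsilon+\beta\varepsilon^3(1-\kappa)\big(\xi_1\dot w_*/J+\xi_2w^\circ\big).\tag{2.7}$$

Taylor's formula gives the first limit in (2.6).

*The contact.* Let $a_\pm$ be the values of $\ddot y_1$ under $V_\pm$ at $y_1=v=0$. Then $a_\pm=1+O(\varepsilon)$ and $a_+-a_-=\varepsilon g$.

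Start from a point $(v,w)$ of the plane $y_1=0$. The field $V_+$ carries it to $\Sigma$ in time $-v/a_++O(v^2)$. There $u=\theta^2$, where $\theta=-v(2a_+)^{-1/2}(1+O(v))$ is a smooth function. The pair consisting of $\theta$ and the $w$-coordinate of the label is a smooth coordinate system on the plane.

The field $V_-$ carries the same point back to the plane in time $-2v/a_-+O(v^2)$, with velocity $-v+O(v^2)$. This time is smooth, being a simple root of $y_1(t)/t$.

Now go backwards by $V_+$ from $\Sigma$ to the entry point, forwards by $V_-$ to the exit point, and backwards by $V_+$ to $\Sigma$. The result is the label of the outgoing trajectory. It is a smooth function of $(\theta,w)$, and since $\dot w$ is the same for both fields it equals

$$\Big(\theta^2+O(\theta^3),\ \ w+2\sqrt{2a_+}\Big(\frac1{a_-}-\frac1{a_+}\Big)\theta\,\dot w+O(\theta^2)\Big).$$

This defines $D$. Substitute (2.7) and $\theta=\varepsilon^2\sqrt\beta\,q$. The first coordinate becomes $q^2+O(\varepsilon^2)$. The increment of $\xi$ becomes

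$$\frac{2\sqrt2\,gJ}{(1-\kappa)\sqrt\beta}\,q\,e_1+O(\varepsilon)=-Kq\,e_1+O(\varepsilon).$$

All remainders are smooth, so these estimates also hold for derivatives. The construction depends smoothly on all parameters of (2.1). ∎

### Reconstruction from the signal

Just after an opening, $U$ is proportional to $y_2$. On the section $y_2=0$, the second equation of (2.4) makes

$$(\dot y_2,y_1,\dot y_1)\mapsto(\dot y_2,\ddot y_2,\dddot y_2)$$

an invertible affine map, the derivatives being taken from the right. By Taylor's formula and the Vandermonde determinant, the samples $y_2(\tau),y_2(2\tau),y_2(3\tau)$ have nonzero Jacobian for small $\tau$. Fix such a $\tau$ at $\varepsilon=0$. The samples are then coordinates on a fixed neighbourhood of the reference point for all small $\varepsilon$, and for nearby parameters. This proves (d).

## 3. Dual properties of the oscillation

The motion combines a regular pitch with an irregular sequence of contacts. While the lower masses miss each other, $x$ grows by about one per cycle. A contact throws $x$ back by about $K\sqrt x$. We now study the map from one contact to the next.

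From here on $C$, $c$ and the constants in $O(\cdot)$ are absolute unless stated otherwise. We fix a large $K$ and put $N=\lceil6K/5\rceil$. We then take $\varepsilon$ and the parameter neighbourhood so small that the finitely many estimates below, which hold with room to spare for the limit maps (2.6), hold for the true maps.

### The return map

Let $B=\{|\xi|\le1/10\}$, and write $S^n\circ D=(X_n,\Xi_n)$. For the limit maps,

$$X_n=q^2+n+(1-\kappa^n)(\xi_1-Kq),\qquad\Xi_n=\kappa^n(\xi-Kq\,e_1).$$

For $1\le n\le N$, $x'\in[0,2]$ and $\xi\in B$, the equation $X_n=x'$ has a unique solution $q=Q_n(x',\xi)$ in $|q|\le3/2$. Let $Y_n(x',\xi)$ be the corresponding value of $\Xi_n$. In the limit,

$$Y_n=\Big(\frac{\kappa^n(x'-n-Q_n^2)}{1-\kappa^n},\ \kappa^n\xi_2\Big).\tag{3.1}$$

Implicit differentiation and $|\kappa|<1/23$ give the following bounds, which persist for the true maps:

$$
\begin{gathered}
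Q_n=\frac{n+O(1)}K,\qquad\partial_{x'}Q_n=-\frac{1+O(1/K)}{(1-\kappa^n)K},\\
\partial_\xi Q_n=O(K^{-1}),\qquad D^2Q_n=O(K^{-2}),\\
|Y_n|\le n\,20^{-n},\qquad\|\partial_{x'}Y_n\|,\ \|\partial_\xi Y_n\|,\ \|D^2Y_n\|\le20^{-n}.
\end{gathered}\tag{3.2}
$$

Call a curve $\gamma:[0,2]\to B$ *admissible* if $|\gamma'|\le1/10$ and $\operatorname{Lip}\gamma'\le1$. We identify a curve with its graph. Write $d_0,d_1$ for the $C^0$ and $C^1$ distances.

For admissible $\gamma$, let $q_n(x')$ be the fixed point of the contraction $q\mapsto Q_n(x',\gamma(q^2))$ on $|q|\le5/4$. Put

$$\gamma_n(x')=Y_n\big(x',\gamma(q_n(x')^2)\big).$$

**Lemma 3.** *Each $\gamma_n$ is admissible and $\|\gamma_n\|_{C^1}\le3n\,20^{-n}$. For two admissible curves,*

$$d_0(\gamma_n,\tilde\gamma_n)\le16^{-n}d_0(\gamma,\tilde\gamma),\qquad d_1(\gamma_n,\tilde\gamma_n)\le\tfrac12d_1(\gamma,\tilde\gamma).$$

*Proof.* Abbreviate $d_i=d_i(\gamma,\tilde\gamma)$. We have $q_n'=\partial_{x'}Q_n/(1-2q_n\,\partial_\xi Q_n\,\gamma')$. By (3.2),

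$$
\begin{gathered}
q_n'=-\frac{1+O(1/K)}{(1-\kappa^n)K},\qquad\operatorname{Lip}q_n'\le\frac C{K^2},\\
|q_n-\tilde q_n|\le\frac{Cd_0}K,\qquad|q_n'-\tilde q_n'|\le\frac{Cd_1}{K^2}.
\end{gathered}\tag{3.3}
$$

So $\zeta=\gamma(q_n^2)$ satisfies $|\zeta'|+\operatorname{Lip}\zeta'\le C/K$, $|\zeta-\tilde\zeta|\le(1+C/K)d_0$ and $|\zeta'-\tilde\zeta'|\le Cd_1/K$. Substitute these in $\gamma_n=Y_n(x',\zeta)$ and use the last line of (3.2). ∎

Set $\gamma_0=\gamma$ and $q_0(0)=0$. Let $b_n$ be the $x$-coordinate of $S(0,\gamma_{n-1}(0))$. By (2.6), $4/5<b_n<6/5$.

Along $\gamma$ each $X_n$ decreases in $q$, and $X_n=b_n$ at $q=q_{n-1}(0)$. Hence $0<q_1(0)<\dots<q_N(0)$. The points of $\gamma$ over

$$I_n=[q_{n-1}(0)^2,\ q_n(0)^2)$$

return to $x>0$ for the first time after exactly $n$ cycles. They are mapped onto the part of $\gamma_n$ over $(0,b_n]$. The single point $x=0$ of $I_1$ is omitted.

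Since $q_N(0)^2>6/5$, the first return map $F$ is defined on all of

$$R=(0,6/5)\times B,\qquad\text{and}\qquad F(R)\subset R .$$

Let $\Omega$ be an open flow box, half a cycle before $\Sigma$, of trajectories with labels in the interior of $R$. These trajectories stay near (2.5) forever, which proves the first sentence of (a).

We call the sequence of return times of a point its *itinerary*.

### Transport of densities

Let $\rho\ge0$ be a function of bounded variation on $\mathbb R$ that vanishes outside $[0,6/5]$. Write $(\gamma,\rho)$ for the measure $\rho\,dx$ lifted to $\gamma$. Its image under $F$ is $\sum_n(\gamma_n,L_n^\gamma\rho)$, where

$$L_n^\gamma\rho=\rho(q_n^2)\,A_n\,\mathbf 1_{(0,b_n]},\qquad A_n=2q_n|q_n'| .$$

**Lemma 4.** *The following estimates hold:*

$$\sum_n\operatorname{Var}L_n^\gamma\rho\le\tfrac12\operatorname{Var}\rho+C\!\int\!\rho,\tag{3.4}$$

$$\sum_n\operatorname*{osc}_{(0,b_n)}L_n^\gamma\rho\le\frac CK\operatorname{Var}\rho,\tag{3.5}$$

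$$\sum_n\|L_n^\gamma\rho-L_n^{\tilde\gamma}\rho\|_{L^1}\le C\,d_1(\gamma,\tilde\gamma)\operatorname{Var}\rho.\tag{3.6}$$

*Proof.* On $(0,b_n]$ the function $q_n$ is nonnegative and decreases at a rate comparable to $1/K$. By (3.3), on this interval

$$\operatorname{Var}A_n\le\frac C{K^2},\qquad\frac c{K^2}\le\sup A_n\le C|I_n|\le\frac{C'}K .$$

Therefore

$$\operatorname{Var}L_n^\gamma\rho\le C\sup A_n\Big(\sup_{I_n}\rho+\operatorname{Var}_{I_n}\rho\Big)\le\frac CK\operatorname{Var}_{I_n}\rho+C\int_{I_n}\rho .$$

Summing gives (3.4).

The oscillation on $(0,b_n)$ is at most $CK^{-1}\operatorname{Var}_{I_n}\rho+CK^{-2}\sup\rho$. Since $\sup\rho\le\operatorname{Var}\rho$ and $N\le2K$, this gives (3.5).

The difference in (3.6) has three sources.

- The endpoints differ by at most $Cd_0$. This contributes at most $CK^{-1}d_0\sup\rho$ for each $n$.
- The weights differ by at most $Cd_1/K^2$. This contributes at most $CK^{-2}d_1\sup\rho$ for each $n$.
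- The arguments of $\rho$ differ by at most $s=Cd_0/K$. After the substitution $x=q_n^2$, all $n$ together contribute at most $\int\operatorname{osc}_{[x-s,x+s]}\rho\,dx\le2s\operatorname{Var}\rho$.

Adding these proves (3.6). ∎

Let $\rho$ be a probability density. Iteration gives a pair $(\gamma_a,\rho_a)$ for each word $a=(n_1,\dots,n_k)$. The number $\int\rho_a$ is the probability that the itinerary begins with $a$. By (3.4),

$$V_k:=\sum_{a\text{ of length }k}\operatorname{Var}\rho_a\le2^{-k}\operatorname{Var}\rho+C_0,\tag{3.7}$$

where $C_0$ is absolute.

Now put the same $\rho$ on two curves, and let $\Delta_k=\sum_a\|\rho_a-\tilde\rho_a\|_{L^1}$. The operators $L_n$ together preserve the $L^1$ norm. So Lemma 3 and (3.6) give $\Delta_{k+1}\le\Delta_k+C2^{-k}d_1(\gamma,\tilde\gamma)V_k$. Consequently the two distributions of the entire itinerary differ in total variation by at most

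$$C\,d_1(\gamma,\tilde\gamma)\,(1+\operatorname{Var}\rho).\tag{3.8}$$

We also need the following observation.

**(∗)** *If $\rho$ is a probability density with $\operatorname{Var}\rho\le6C_0$, then $L_n^\gamma\rho\ge c/K$ on $(0,4/5)$ for some $n\ge cK$.*

To see this, divide $(0,6/5)$ into a fixed large number of equal intervals. The lower Riemann sum of $\rho$ exceeds $1/2$, so $\rho\ge1/3$ on one of them. For large $K$, the right half of that interval contains some $I_n$. For this $n$ we have $n\ge cK$ and $A_n\ge c/K$.

### The natural measure

Write $(x_j,\xi_j)=F^jz$. Suppose that two points have the same itinerary, and put $e_j=|x_{j+1}-\tilde x_{j+1}|+|\xi_j-\tilde\xi_j|$. By (3.2),

$$e_j\le(e_{j-1}+e_{j+1})/20\qquad(j\ge1).$$

The sequence is bounded, so $\sup_{i\ge j}e_i\le\frac1{10}\sup_{i\ge j-1}e_i$. Hence

$$|F^jz-F^j\tilde z|\le C\,10^{-j}.\tag{3.9}$$

Let $Z\subset R$ consist of the points whose $P$-orbit never meets $x=0$ and for which $j^{-1}\log x_j\to0$. The first condition excludes countably many points of each admissible curve. By (3.7), under $(\gamma,\rho)$ the densities of the $x_j$ are uniformly bounded. The Borel–Cantelli lemma then shows that $Z$ has full measure on every admissible curve.

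**Lemma 5.** *Let $\psi:Z\to[-\infty,\infty]$ be a Borel function with $\psi\circ F=\psi$. Suppose that $\psi$ takes equal values at points with the same itinerary. Then $\psi$ equals one and the same constant almost everywhere on every admissible curve.*

*Proof.* Otherwise there is a number $s$ such that each of the sets $\{\psi>s\}$ and $\{\psi\le s\}$ has positive measure on some curve. Let $E$ be either set, and let $\delta>0$.

By the density theorem there is a pair $(\gamma,\rho)$, with $\rho$ uniform on an interval, that gives $E$ probability greater than $1-\delta$. Iterate until $V_k\le2C_0$. By Markov's inequality, some normalized pair $(\gamma_a,\rho_a)$ has variation at most $6C_0$ and gives the complement of $E$ probability at most $3\delta$.

Apply (∗), and let $\rho_*$ be the uniform density on $(0,4/5)$. We obtain a curve of $C^1$ norm at most $CK20^{-cK}$ on which the complement of $E$ has $\rho_*$-probability at most $CK\delta$. For small $\delta$ this is less than $1/4$.

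Do this for both sets. By (3.8), for large $K$, random points on the two resulting curves can be coupled so that their itineraries coincide with probability greater than $3/4$. With positive probability they then have the same itinerary, while $\psi>s$ at one and $\psi\le s$ at the other. This is a contradiction. ∎

To construct an invariant measure, regard the $k$-th image of $(\gamma,\rho)$ as a probability distribution on normalized pairs, and average over $k$. Pairs with $\operatorname{Var}\rho\le M$ form a compact subset of $C^1\times L^1$, by the theorems of Arzelà–Ascoli and Helly. So by (3.7) the averages are tight, and they have a limit point $\Pi$ with $\int\operatorname{Var}\rho\,d\Pi\le C_0$. Set

$$\nu=\int(\gamma,\rho)\,d\Pi .$$

The discontinuities of $F$ meet each admissible curve in finitely many points, so they form a $\nu$-null set. Hence $\nu$ is invariant. Its $x$-marginal has a density $\bar\rho\le C_0$.

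Take a bounded function on $R$ that is uniformly continuous on each set of constant return time. By (3.9), the upper and lower limits of its orbit averages satisfy the hypotheses of Lemma 5. By Birkhoff's theorem the two limits agree $\nu$-almost everywhere. Since $\nu$ is a mixture of absolutely continuous measures on admissible curves, both constants equal the $\nu$-integral of the function. Fubini's theorem on the lines $\xi=\mathrm{const}$ gives convergence to that integral Lebesgue-almost everywhere in $R$.

Apply this to the time between successive contacts, and to the integrals of a countable dense set of continuous observables over that time. The time averages of the flow converge almost everywhere in $\Omega$ to the normalized suspension $\mu$ of $\nu$. This completes (a).

## 4. The largest Lyapunov exponent

Consider a tangent vector at $(q^2,\xi)$ with slope $\sigma=d\xi/dx$, where $|\sigma|\le1/10$. Differentiating $x=Q_n^2$ and $\xi'=Y_n$ gives

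$$\frac{dx}{dx'}=\frac{2q\,\partial_{x'}Q_n}{1-2q\,\partial_\xi Q_n\,\sigma},\qquad\sigma'=\partial_{x'}Y_n+\partial_\xi Y_n\,\sigma\,\frac{dx}{dx'} .$$

By (3.2), $|\sigma'|\le1/10$. The new slope is a contraction in $\sigma$ and is Lipschitz in $(x',\xi)$. Moreover

$$\log\Big|\frac{dx'}{dx}\Big|=\log\frac K{2q}+\log(1-\kappa^n)+O(1/K),\tag{4.1}$$

where, for each $n$, the last term is a Lipschitz function of $(x',\xi,\sigma)$.

Since $q<1.1$, every return stretches the $x$-component by at least $K/3$. A return takes at most $2K$ cycles. This proves the lower bound in (b).

The slopes of two such vectors at one point approach each other exponentially. These vectors span the tangent space, so $\|DF^k\|$ is comparable to the growth of any one of them.

For two points of $Z$ with the same itinerary, the slopes also approach each other. By (3.9) and the definition of $Z$, $\log x_j-\log\tilde x_j\to0$. Thus Lemma 5 applies to the upper and lower limits of $k^{-1}\log\|DF^k\|$.

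The function $\log x$ is $\nu$-integrable because $\bar\rho$ is bounded. By the Furstenberg–Kesten theorem the two limits agree $\nu$-almost everywhere. They therefore equal one constant $\chi$ Lebesgue-almost everywhere in $R$.

Between contacts the derivative is multiplied by at most $N$ factors $DS$, which are bounded together with their inverses. Hence the exponent per cycle is

$$\lambda=\chi\Big/\int n\,d\nu .$$

It remains to evaluate this ratio. Invariance gives $\bar\rho=\int\sum_nL_n^\gamma\rho\,d\Pi$. By (3.5), replacing each $L_n^\gamma\rho$ by its mean on $(0,b_n)$ changes $\bar\rho$ by $O(1/K)$ in $L^1$.

For $n\ge\sqrt K$, (2.6) and Lemma 3 give $b_n=1+O(1/K)$. The branches with $n<\sqrt K$ lie in $x\le C/K$ and carry mass $O(1/K)$. Hence

$$\|\bar\rho-\mathbf 1_{(0,1)}\|_{L^1}=O(1/K).$$

The term $\log(1-\kappa^n)$ in (4.1) has mean $O(1/K)$, by the same division of the branches. Using $\bar\rho\le C_0$ to control the logarithm on $x<1/K$, we obtain

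$$\chi=\int_0^1\log\frac K{2\sqrt x}\,dx+O\Big(\frac{\log K}K\Big)=\log\frac K2+\frac12+O\Big(\frac{\log K}K\Big).$$

By (3.2), $n=K\sqrt x+O(1)$, so $\int n\,d\nu=\frac23K+O(1)$. This proves (2.3) and completes (b).

## 5. Dimension of the attractor

In this section constants may depend on $K$ and on the model parameters.

**Upper bound.** Take a point of $F^m(R)$. Read its past itinerary backwards until the sum of the return times first reaches $m$. There are at most $N2^m$ possible resulting words $a$.

By Lemma 3, the point lies within $16^{-m}$ of the curve obtained by applying $a$ to $\gamma\equiv0$. Thus, in the coordinates $(q,\xi)$, the set $F^m(R)$ is covered by $C\,2^m16^m$ cubes of side $16^{-m}$.

From the start of one contact until the next, the state of (2.1) is a Lipschitz function of $(q,\xi,t)$, by the construction in Lemma 2. The time $t$ ranges over a bounded interval. So $\mathcal A$ is covered by $C\,2^m16^{2m}$ balls of radius $C16^{-m}$, and

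$$\overline{\dim}_B\,\mathcal A\le2+\frac{\log2}{\log16}=\frac94 .$$

**Lower bound.** Let $\alpha=(\dots,\alpha_2,\alpha_1)$ be a past itinerary in the symbols $2,3$. By Lemma 3, the curves $\gamma_{(\alpha_k,\dots,\alpha_1)}$ converge to a curve $\gamma^\alpha$ that does not depend on $\gamma$.

The part of $\gamma^\alpha$ over $(0,4/5)$ lies in $\operatorname{supp}\nu$. Indeed, by (∗) and invariance, $\nu$ dominates a positive multiple of a mixture of pairs $(\gamma,\rho_*)$. The intervals $I_2,I_3$ lie in $(0,4/5)$, and the weights $A_2,A_3$ are bounded below. Applying the word $(\alpha_k,\dots,\alpha_1)$ therefore gives a positive density over all of $(0,4/5)$, on curves within $16^{-k}$ of $\gamma^\alpha$.

By (3.1), over $(0,4/5)$ the first component of $Y_2$ is less than $-\kappa^2$, and that of $Y_3$ is positive. On these two branches $q\ge1/(2K)$, where $S^n\circ D$ is a smooth embedding. Their inverses are therefore Lipschitz, with some constant $L>2$.

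Suppose that $\alpha$ and $\alpha'$ first differ in position $k$. Applying $k-1$ inverse branches shows that their curves over $(0,4/5)$ are at distance at least $\kappa^2L^{1-k}$.

Choose the symbols of $\alpha$ independently with equal probabilities, and choose $x$ uniformly in $(0,4/5)$. The resulting measure on $\operatorname{supp}\nu$ gives a ball of radius $s$ mass at most $Cs^{1+\log2/\log L}$. Take its product with time in a flow box. This is a measure on $\operatorname{supp}\mu\subset\mathcal A$, and the mass distribution principle [20] gives

$$\dim_H\mathcal A\ge2+\frac{\log2}{\log L}>2 .$$

This proves (c) and completes the proof of the theorem. ∎

The correlation dimension of a measure does not exceed the upper box dimension of its support. So the quantity estimated in [8] is at most $9/4$ for $\mu$.

## 6. Conclusion

The two-mass model with symmetric folds has been shown to be chaotic on an open set of parameters. Almost all trajectories from an open set share the same statistics and the same positive Lyapunov exponent (2.3). The attractor has non-integer dimension, at most $9/4$. Three samples of the glottal flow per period recover the state, and with it the exponent. The signal is a nearly periodic train of pulses with a small deterministic irregularity, in qualitative agreement with the vowel portraits of [8].

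The theorem has definite limits.

- It concerns a model of the source. It does not show that a given recording is chaotic, and it says nothing about fricatives or feedback from the vocal tract.
- The thresholds for $K$ and $\varepsilon$ are not computed. We do not claim that the chaotic region reaches the parameter values usual in simulations.
- The chaotic region is thin, and the amplitude fluctuations in it are of order $\varepsilon^4$.
- The proof uses the jump of the aerodynamic force at contact of the lower masses. It does not cover versions of the model in which that jump is smoothed or absent.
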